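\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Hypergeometric series with algebraic parameters]
{The exact growth exponent of the denominators of hypergeometric series with algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christol characterized the N-integral hypergeometric series with rational parameters. Hong and Wang treated quadratic parameters by means of the equidistribution of roots of quadratic congruences, and asked what happens over other number fields. For every hypergeometric series with algebraic parameters, we show that the logarithmic size of the common denominator of the first $n$ coefficients, divided by $n\log n$, has an explicit rational number as its upper limit. This classifies, with no restriction on the parameters, the series whose denominators grow at most geometrically. We deduce an effective criterion for N-integrality over every number field when the rational lower parameters equal $1$, and for all parameters over every non-Galois field without intermediate subfields. We also show that an N-integral series with disjoint parameters can have an N-integral mirror map only if the parameters are rational. No equidistribution theorem is used. The main ingredient is a bound for the common prime divisors of two Pochhammer symbols, obtained from a polynomial that vanishes on grids of many sizes at once.
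\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $K\subset\C$ with ring of integers $\mathcal O_K$, and two tuples $\bm\alpha=(\alpha_1,\dots,\alpha_r)$ and $\bm\beta=(\beta_1,\dots,\beta_s)$ of elements of $K\setminus\Z_{\le0}$ with no entry in common. We call the $\alpha_i$ the \emph{upper} and the $\beta_j$ the \emph{lower} parameters. With $(x)_n:=x(x+1)\cdots(x+n-1)$, the associated hypergeometric series is
$$F(z)=F_{\bm\alpha,\bm\beta}(z):=\sum_{n\ge0}A(n)z^n,\qquad
A(n):=\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_s)_n}.$$
Let $\Psi$ be the set of all parameters. For $\gamma\in\Psi$ put
$$\epsilon(\gamma):=\#\{i:\alpha_i=\gamma\}-\#\{j:\beta_j=\gamma\}.$$

A series $f\in1+zK[[z]]$ is \emph{N-integral} if $f(cz)\in\mathcal O_K[[z]]$ for some $c\in K^\times$. We measure the denominators of $F$ by
$$h(n):=\frac1{[K:\Q]}\sum_{\p}\max_{0\le m\le n}\big(-v_\p(A(m))\big)\log\Nm\p ,$$
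where $\p$ runs over the nonzero prime ideals of $\mathcal O_K$ and $v_\p(K^\times)=\Z$. When the coefficients are rational, $h(n)$ is the logarithm of the least common denominator of $A(0),\dots,A(n)$. The bound $h(n)=O(n)$ is the arithmetic condition in Siegel's definition of $G$-functions, and every N-integral series satisfies it. Neither $h(n)$ nor N-integrality changes when $K$ is enlarged.

For real $x$, write $\langle x\rangle$ for the representative of $x$ modulo $1$ in $(0,1]$. Write $x\preccurlyeq y$ when $\langle x\rangle<\langle y\rangle$, or when $\langle x\rangle=\langle y\rangle$ and $x\ge y$. Let $d$ be the least common denominator of the rational parameters ($d=1$ if there are none). The Christol function of these parameters is
$$\delta(x,a):=\sum_{\gamma\in\Psi\cap\Q,\ a\gamma\preccurlyeq x}\epsilon(\gamma).$$

\begin{thm}[Christol \cite{Ch}]\label{christol}
If all parameters are rational, then $F$ is N-integral exactly when $\delta(x,a)\ge0$ for every real $x$ and every $a\in\{1,\dots,d\}$ prime to $d$.
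\end{thm}

This criterion underlies the work of Delaygue, Rivoal and Roques \cite{DRR} on mirror maps. Hong and Wang \cite{HW} asked for an effective criterion for algebraic parameters, and gave one for quadratic fields. Their proof rests on the theorem of Duke, Friedlander and Iwaniec \cite{DFI} and T\'oth \cite{To} that the roots of a quadratic congruence are equidistributed modulo primes. No such theorem is known in arbitrary degree.

Other earlier results also restrict the parameters. Galochkin \cite{Ga} characterized the bound $h(n)=O(n)$ when $r=s$; see also Rivoal \cite{Ri}. Franc, Heisz and Nardone \cite{FHN} studied $p$-adic boundedness for quadratic parameters, and Kenison et al.\ \cite{Ke} obtained linear lower bounds for the height of $A(n)$ for certain quadratic and cyclotomic parameters. For $A(n)=f(0)/f(n)$, with $f\in\Z[x]$ irreducible and nonlinear, Cilleruelo \cite{Ci} conjectured that $h(n)\sim(\deg f-1)n\log n$ and proved this in degree two. Maynard and Rudnick \cite{MR} and Sah \cite{Sa} obtained lower bounds of order $n\log n$ in that case.

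In general the difficulty is that a numerator with many parameters might absorb the large prime factors of the denominator by coincidence. We show that it cannot. To state the results, we introduce an analogue of Christol's order. For $x,y\in K\setminus\Q$ write $x\trianglelefteq y$ if $x=cy+e$ with $c,e\in\Q$ and
$$0<c<1,\qquad\text{or}\qquad c=1\ \text{ and }\ e\ge0 .$$
This is a partial order, whose strict form we denote by $\vartriangleleft$. For $x,\omega\in K\setminus\Q$ define
$$\Delta(x,\omega):=\sum_{\substack{\gamma\in\Psi\setminus\Q,\ \gamma\trianglelefteq x\\ \gamma\in\Q\omega+\Z}}\epsilon(\gamma).$$
If two irrational parameters satisfy $\gamma=c\beta+e$ with $c,e\in\Q$, we call $c$ a \emph{slope}. In this case, for $k\in\Z$, the condition $\gamma\in\Q(\beta+k)+\Z$ says that $ck-e\in\Z$. Hence $\Delta(x,\beta+k)$ depends only on $k$ modulo $E$, where $E$ is the least common denominator of the slopes.

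Let $\zeta_d$ be a primitive $d$-th root of unity, and let $\cG$ be the Galois group of the Galois closure of $K(\zeta_d)$ over $\Q$. For $\sigma\in\cG$ put
$$\chi(\sigma):=\sum_{\gamma\in\Psi,\ \sigma\gamma=\gamma}\epsilon(\gamma).$$
Each of the following statements can be checked by a finite computation.

\smallskip
{\bf Statement I}: $\Delta(\beta_j,\beta_j+k)\ge0$ for all irrational $\beta_j$ and all $k\in\{1,\dots,E\}$.

{\bf Statement II}: $\chi(\sigma)\ge0$ for all $\sigma\in\cG$.

{\bf Statement III}: $\delta(x,a)\ge0$ for all real $x$ and all $a\in\{1,\dots,d\}$ prime to $d$.
\smallskip

Statement I means that, with finitely many exceptions, every irrational factor $\beta_j+k$ of the denominator of $A(n)$ is cancelled by a rational multiple of itself in the numerator. We also need to measure its failure. Write $y^-:=\max(-y,0)$. For an irrational lower parameter $\beta$ let
$$w(\beta,k):=\max_{x\trianglelefteq\beta}\Delta(x,\beta+k)^--\max_{x\vartriangleleft\beta}\Delta(x,\beta+k)^-\ \ge0,$$
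where $x$ runs over $\Psi\setminus\Q$ and an empty maximum is $0$. Define
\begin{equation}\label{kappa}
\kappa:=\frac1{|\cG|}\sum_{\sigma\in\cG}\chi(\sigma)^-
+\sum_{\beta}\Big(1-\frac1{\deg\beta}\Big)\frac1E\sum_{k=1}^Ew(\beta,k).
\end{equation}
Here and below, a sum over $\beta$ runs over the distinct irrational lower parameters. Our main result is the following.

\begin{thm}\label{main}
For arbitrary algebraic parameters, each of the following holds.

{\rm(i).} One has $h(n)\le\kappa n\log n+O(n)$ for all $n\ge1$, and
$$h(n)=(\kappa+o(1))\,n\log n$$
as $n\to\infty$ in a set of logarithmic density one. In particular, $\limsup h(n)/(n\log n)=\kappa$.

{\rm(ii).} One has $h(n)=O(n)$ if and only if Statements I and II are true. Otherwise $h(n)\gg n\log n$ for all large $n$.
\end{thm}

For the question of Hong and Wang we obtain the following answer.

\begin{thm}\label{crit}
{\rm(i).} If $F$ is N-integral, then Statements I and II are true. If Statements I and III are true, then $F$ is N-integral. In particular, when no lower parameter is rational, N-integrality is equivalent to Statement I.

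{\rm(ii).} Suppose that every rational lower parameter equals $1$, or more generally is an integer exceeding no upper parameter in $\Z$. Then $F$ is N-integral if and only if Statements I and II are true.

{\rm(iii).} Suppose that every automorphism of $\Q(\zeta_d)$ extends to an element of $\cG$ fixing no irrational upper parameter. Then $F$ is N-integral if and only if Statements I and III are true. The hypothesis holds for all parameters in $K$ if $K/\Q$ is not Galois and has no intermediate field.
\end{thm}

Thus the question is settled completely for every non-Galois field of prime degree, and for every field of degree $m\ge3$ with Galois group $S_m$. We do not decide N-integrality in all cases. The series left over satisfy I and II but not III, and Proposition \ref{hard} shows that they encode the problem of whether the roots of an arbitrary polynomial are dense modulo primes. Nor do we remove the exceptional set in Theorem \ref{main}(i). For $A(n)=f(0)/f(n)$ one finds $\kappa=\deg f-1$, so removing it would prove Cilleruelo's conjecture.

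Hong and Wang also proposed to study the mirror map for irrational parameters. It is defined by $q(z):=z\exp(G(z)/F(z))$, where
$$G(z):=\sum_{n\ge0}A(n)H(n)z^n,\qquad H(n):=\sum_{\gamma\in\Psi}\sum_{k=0}^{n-1}\frac{\epsilon(\gamma)}{\gamma+k}.$$
Under the standing hypotheses of \cite{DRR}, no new examples arise.

\begin{thm}\label{mirror}
Suppose that $\alpha_i-\beta_j\notin\Z$ for all $i,j$. If $F(z)$ and $q(z)/z$ are N-integral, then $r=s$ and all parameters are rational.
\end{thm}

The estimate that replaces equidistribution is as follows. For $\gamma,\gamma'\in K\setminus\Q$, let $g_{\gamma,\gamma'}(n)$ be the sum of $\log\Nm\p$ over the primes $\p$ such that $v_\p(\gamma+k)>0$ and $v_\p(\gamma'+l)>0$ for some integers $0\le k,l<n$. Taking norms gives $g_{\gamma,\gamma'}(n)=O(n\log n)$, so the trivial bound for the sum below is $O(T)$.

\begin{thm}\label{gcd}
Let $1,\gamma,\gamma'\in K$ be linearly independent over $\Q$. For every integer $T\ge1$ and every sufficiently large integer $N$,
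$$\sum_{j=1}^T\frac{g_{\gamma,\gamma'}(2^jN)}{2^jN\log N}\le50\,[K:\Q]\sqrt T .$$
\end{thm}

The proof combines several known devices. Binomial polynomials were brought into auxiliary functions by Fel'dman \cite{Fe}. Counting translates of a fixed component is standard in zero estimates \cite{Ph}. Unequal multiplicities, with quadratic cost and linear gain, appear in the decoding algorithm of Koetter and Vardy \cite{KV}. In deducing Theorem \ref{main} we count large prime factors by the method of Chebyshev and Nagell \cite{Na}.

We prove Theorem \ref{gcd} in Section 2 and Theorem \ref{main} in Section 3. Section 4 contains the proof of Theorem \ref{crit} and the discussion of the remaining series. In Section 5 we prove Theorem \ref{mirror} and close with two examples. Throughout, $p$ is the rational prime below $\p$, and ``almost all'' means all but finitely many.

\section{Polynomials vanishing on nested grids and proof of Theorem \ref{gcd}}

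In this section $T,K,\gamma,\gamma'$ are fixed, implied constants may depend on them, and $N$ is large. Put $\xi:=(\gamma,\gamma')$ and $B:=\{0,\dots,N-1\}^2$. For $1\le j\le T$ put
$$N_j:=2^jN,\qquad m_j:=2^{T-j},\qquad W:=m_jN_j=2^TN,\qquad D:=\lceil8\sqrt T\,W\rceil .$$
Thus $D=O(N)$, and we may assume that $D<N^2$. Let $\mathcal I\subset\C[x,y]$ be the ideal of polynomials which, for every $j$, vanish to order at least $m_j$ at all integer points of $[-N_j,N_j]^2$. We begin with a zero estimate.

\begin{lem}\label{zero}
If $\eta\in\C^2$ lies on no line defined over $\Q$, then some element of $\mathcal I$ of degree at most $2D$ does not vanish at $\eta$.
\end{lem}

\begin{proof}
Vanishing to order $m_j$ at the integer points of the larger square $[-2N_j,2N_j]^2$, for every $j$, imposes at most
$$\sum_{j=1}^T(4N_j+1)^2m_j^2\le25TW^2<D^2/2$$
linear conditions. So some $P_0\ne0$ of degree at most $D$ satisfies them. Let $U$ be the space of elements of $\mathcal I$ of degree at most $D$. It contains $P_0(\cdot+b)$ for all $b\in B$. Let $\Pi$ be the greatest common divisor of the elements of $U$.

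We claim that $\Pi(\eta)\ne0$. Let $\pi$ be an irreducible factor of $\Pi$. The $N^2$ polynomials $\pi(\cdot-b)$, $b\in B$, all divide $P_0$. Since $N^2>D$, two of them are proportional. Hence the curve $\pi=0$ is invariant under translation by some nonzero $b'\in\Z^2$. It therefore contains a line of direction $b'$, and by irreducibility it is that line. Suppose that this line contains no integer point. Then division by $\pi$ changes no order of vanishing at an integer point. Dividing $P_0$ by the largest possible power of $\pi$ gives an element of $U$ prime to $\pi$, which is impossible. So the line is defined over $\Q$ and misses $\eta$. This proves the claim.

Choose $P_1\ne0$ in $\Pi^{-1}U$. For each irreducible factor of $P_1$, its multiples in $\Pi^{-1}U$ form a proper subspace. So there is $P_2\in\Pi^{-1}U$ prime to $P_1$. We are done if $P_1(\eta)\ne0$ or $P_2(\eta)\ne0$. Otherwise $\eta$ is a point of the finite scheme $Z\subset\mathbb P^2$ cut out by the homogenizations of $P_1$ and $P_2$.

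Put $t:=\deg P_1+\deg P_2$. The Koszul resolution of the ideal sheaf $\mathcal J_Z$ embeds $H^1(\mathbb P^2,\mathcal J_Z(t))$ in $H^2(\mathbb P^2,\mathcal O)=0$. Thus the polynomials of degree at most $t$ map onto the Artinian ring $\C[x,y]/(P_1,P_2)$. Choose such a polynomial $R$ whose image is $1$ in the local factor at $\eta$ and $0$ in the other factors. In the local ring at any integer point, $\Pi R$ then belongs to the ideal generated by $\Pi P_1$ and $\Pi P_2$. Hence $\Pi R\in\mathcal I$. Finally, $\deg\Pi R\le\deg\Pi+t\le2D$ and $(\Pi R)(\eta)\ne0$.
\end{proof}

The next lemma controls the coefficients. Its point is that the number of translates $\xi+b$ is comparable to the number of unknowns.

\begin{lem}\label{small}
There are integers $c_{uv}$ with $|c_{uv}|\le e^{O(N)}$ such that
\begin{equation}\label{aux}
P(x,y)=\sum_{u+v\le3D}c_{uv}\binom xu\binom yv
\end{equation}
belongs to $\mathcal I$ and satisfies $P(\xi+b)\ne0$ for some $b\in B$.
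\end{lem}

\begin{proof}
Let $V$ be the $\Q$-space of elements of $\mathcal I\cap\Q[x,y]$ of degree at most $3D$. Since $\mathcal I$ is defined by rational conditions, $V\otimes\C$ consists of all elements of $\mathcal I$ of degree at most $3D$. Let $V_1\subset V$ be the $\Q$-subspace of polynomials vanishing on $\xi+B$.

As $1,\gamma,\gamma'$ are linearly independent, Lemma \ref{zero} applies to each point $\xi+b$. Multiply the polynomial it provides by the Lagrange polynomial of this point on the grid $\xi+B$, which has degree $2N-2\le D$. The products show that the evaluation map $V\otimes\C\to\C^{\xi+B}$ is onto. Its kernel contains $V_1\otimes\C$. Hence
\begin{equation}\label{codim}
\dim V-\dim V_1\ge N^2 .
\end{equation}

We next bound the equations defining $V$ in the $L=O(N^2)$ unknowns $c_{uv}$. For an integer $X\ge0$ and complex $x$, one has
\begin{equation}\label{binom}
\Big|\binom xu\Big|\le\binom{X+u}u\le2^{X+u}\qquad\text{if }|x|\le X+1 .
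\end{equation}
Let $k\in\Z$ with $|k|\le N_T$, and let $u\le3D$. By \eqref{binom} and Cauchy's inequality on $|t|=1$, the coefficient of $t^\mu$ in $\binom{k+t}u$ has absolute value at most $e^{O(N)}$. The identities
$$\binom{k+t}u=\sum_{i=0}^u\binom k{u-i}\binom ti,\qquad
\binom ti=\frac ti\prod_{l=1}^{i-1}\Big(\frac tl-1\Big)\quad(i\ge1)$$
show that its denominator divides $\operatorname{lcm}(1,\dots,3D)^\mu$. Only Taylor coefficients of total order less than $2^T$ occur in the definition of $\mathcal I$, and $\operatorname{lcm}(1,\dots,3D)=e^{O(N)}$. So $V$ is defined by equations with integer coefficients bounded by some $Y=e^{O(N)}$.

Choose $\dim V_1$ of the coordinates $c_{uv}$ so that the projection onto them is injective on $V_1$, and add the equations setting them equal to $0$. The enlarged system has no nonzero solution in $V_1$. By \eqref{codim}, its rank $M$ is at most $L-N^2$. Apply Siegel's lemma \cite[Lemma 2.9.1]{BG} to $M$ independent equations of the system. It gives a nonzero integer solution with
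$$\max|c_{uv}|\le(LY)^{M/(L-M)}\le(LY)^{L/N^2}=e^{O(N)} .$$
This solution lies in $V\setminus V_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcd}]
Take $P$ and $b$ as in Lemma \ref{small}. By \eqref{aux}, $Q:=(3D)!\,P$ has integer coefficients. Fix a positive integer $\nu$ with $\nu\gamma,\nu\gamma'\in\mathcal O_K$. Then $\Theta:=\nu^{3D}Q(\xi+b)$ is a nonzero element of $\mathcal O_K$. By \eqref{binom}, each conjugate of $\Theta$ has absolute value at most $(3D)!\,e^{O(N)}$. Therefore
\begin{equation}\label{norm}
\sum_\p v_\p(\Theta)\log\Nm\p\le3[K:\Q]D\log N+O(N).
\end{equation}

Let $\p$ be counted in $g_{\gamma,\gamma'}(N_T)$, and let $i\ge1$ be the least index such that it is counted in $g_{\gamma,\gamma'}(N_i)$. Then $\xi+b\equiv b-(k,l)\pmod\p$ with $0\le k,l<N_i$. The point $b-(k,l)$ lies in $[-N_i,N_i]^2$. So the Taylor expansion of $Q$ at this point has integer coefficients and no term of degree less than $m_i$. It follows that
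$$v_\p(\Theta)\ge m_i\ge\tfrac12(m_i+\dots+m_T).$$
Summing over $\p$ and using \eqref{norm}, we get
$$\sum_{j=1}^Tm_j\,g_{\gamma,\gamma'}(N_j)\le6[K:\Q]D\log N+O(N).$$
After division by $W\log N$, the left side is the sum in the theorem and the right side is $48[K:\Q]\sqrt T+o(1)$.
\end{proof}

\section{Valuations of the coefficients and proof of Theorem \ref{main}}

We now enlarge $K$ so that it contains $\zeta_d$ and is Galois over $\Q$ with group $\cG$. For an unramified prime $\p$, let $\sigma_\p\in\cG$ be its Frobenius element. Implied constants may depend on $K$ and on the parameters. Let $n\ge2$.

If $\gamma\in K\setminus\Z_{\le0}$ and $0\le k<n$, then a fixed integer multiple of $\gamma+k$ is a nonzero algebraic integer of norm $n^{O(1)}$. Thus, uniformly in $\p$,
\begin{equation}\label{vbound}
v_\p(\gamma+k)\le O(\log n/\log p).
\end{equation}

\begin{lem}\label{local}
Let $\gamma\in K\setminus\Z_{\le0}$.

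{\rm(i).} For each fixed $\p$, one has $v_\p((\gamma)_m)=O_\p(m)$.

{\rm(ii).} The following holds for almost all $\p$. If $\sigma_\p\gamma\ne\gamma$, then $v_\p(\gamma+k)=0$ for all $k\in\Z$. If $\sigma_\p\gamma=\gamma$, then $\gamma\in\Z_p\subset K_\p$ and
$$v_\p((\gamma)_m)=\frac m{p-1}+O\Big(1+\frac{\log n}{\log p}\Big)\qquad(0\le m\le n).$$
\end{lem}

\begin{proof}
(i). If $v_\p(\gamma)<0$, then $v_\p((\gamma)_m)=mv_\p(\gamma)$. Otherwise
\begin{equation}\label{levels}
v_\p((\gamma)_m)=\sum_{l\ge1}\#\{0\le k<m:v_\p(\gamma+k)\ge l\}.
\end{equation}
The integers counted in the $l$-th term are congruent modulo $\p^l$, so there are at most $1+mp^{-l/[K:\Q]}$ of them. By \eqref{vbound}, only $O(\log(m+1))$ terms are nonzero. This gives (i).

(ii). Discard the ramified primes, those at which $\gamma$ is not integral, and those at which a nonzero difference $\sigma\gamma-\gamma$ is not a unit. If $\gamma\equiv-k\pmod\p$, then $\sigma_\p\gamma\equiv\gamma^p\equiv\gamma$, and so $\sigma_\p\gamma=\gamma$. Conversely, $\sigma_\p\gamma=\gamma$ implies $\gamma\in\Z_p$. In that case the $l$-th term of \eqref{levels} is $m/p^l+O(1)$. By \eqref{vbound}, we may truncate the sum at some $l_0=O(1+\log n/\log p)$ with $p^{l_0}\ge n$, and (ii) follows.
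\end{proof}

Fix a constant $C\ge1$, to be chosen later. Call $\p$ \emph{small} if $p\le Cn$, and \emph{large} otherwise. Chebyshev's bounds give
\begin{equation}\label{err}
\sum_{\p\text{ small}}\Big(1+\frac{\log n}{\log p}\Big)\log\Nm\p=O(n).
\end{equation}
For any function $\phi$ on $\cG$, Chebotarev's theorem with its classical error term gives
\begin{equation}\label{cheb}
\sum_{\p\text{ small, unramified}}\phi(\sigma_\p)\frac{\log\Nm\p}{p-1}=\Big(\sum_{\sigma\in\cG}\phi(\sigma)\Big)\log n+O_\phi(1).
\end{equation}

\begin{lem}\label{nagell}
For $\beta\in K\setminus\Q$ and $0\le k_1<E$, one has
$$\frac1{[K:\Q]}\sum_{\substack{0\le k<n\\k\equiv k_1\ (\mathrm{mod}\ E)}}\ \sum_{\p\text{ \rm large}}v_\p(\beta+k)\log\Nm\p
=\Big(1-\frac1{\deg\beta}\Big)\frac{n\log n}E+O(n).$$
\end{lem}

\begin{proof}
The product of the numbers $\beta+k$ in question is $E^m(\gamma)_m$, where $\gamma=(\beta+k_1)/E$ and $m=n/E+O(1)$. The logarithm of its absolute norm is $[K:\Q]m\log n+O(n)$. Exactly $[K:\Q]/\deg\beta$ elements of $\cG$ fix $\gamma$. So by Lemma \ref{local}, \eqref{err} and \eqref{cheb}, the small primes contribute $([K:\Q]/\deg\beta)m\log n+O(n)$ to this logarithm. The large primes contribute the rest.
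\end{proof}

By a \emph{factor of index} $k\ge0$ we mean a number $\gamma+k$ with $\gamma\in\Psi$. We group the irrational factors into \emph{classes} modulo $\Q^\times$. For irrational $\omega$ put
$$\mu(\omega,m):=\sum_{\gamma\in\Psi\setminus\Q}\epsilon(\gamma)\,\#\{0\le k<m:\gamma+k\in\Q\omega\},\qquad
\lambda(\omega,n):=\max_{0\le m\le n}\mu(\omega,m)^- .$$

\begin{lem}\label{classes}
{\rm(i).} For $\omega$ outside finitely many classes, called exceptional, and for all $n$,
$$\lambda(\omega,n)=\sum_\beta\sum_{\substack{0\le k<n\\\beta+k\in\Q\omega}}w(\beta,k).$$

{\rm(ii).} The function $w$ vanishes identically if and only if Statement I is true.
\end{lem}

\begin{proof}
(i). Let $\beta$ be an irrational lower parameter. A factor $\gamma+l$ lies in $\Q(\beta+k)$ exactly when $\gamma=c\beta+e$ with $c\in\Q^\times$, $e\in\Q$, and $l$ equals $l_\gamma:=ck-e$. There is a $k_0$ such that the following holds for $k\ge k_0$. One has $l_\gamma\ge0$ if and only if $c>0$, and among the parameters with $c>0$ one has $l_\gamma<l_{\gamma'}$ if and only if $\gamma\vartriangleleft\gamma'$. These parameters are totally ordered by $\trianglelefteq$, and $l_\beta=k$. Also, $l_\gamma\in\Z$ means that $\gamma\in\Q(\beta+k)+\Z$.

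Hence for $k\ge k_0$ the values of $\mu(\beta+k,m)$ with $0\le m\le k$ are $0$ and the numbers $\Delta(x,\beta+k)$ with $x\in\Psi\setminus\Q$, $x\vartriangleleft\beta$. Moreover, $\beta+k$ is the only factor of index $k$ in its class, and
\begin{equation}\label{last}
\mu(\beta+k,k+1)=\Delta(\beta,\beta+k).
\end{equation}
Therefore $\lambda(\beta+k,k+1)-\lambda(\beta+k,k)=w(\beta,k)$.

Call a class exceptional if it contains a factor of index less than $k_0$. The function $\lambda(\omega,\cdot)$ starts at $0$, and it can change between $k$ and $k+1$ only if $\beta+k\in\Q\omega$ for a lower parameter $\beta$. Summing its increments proves (i).

(ii). If Statement I is true, then $\Delta(\beta,\beta+k)^-=0$ for all $\beta,k$, and so $w=0$. Conversely, let $w=0$, and take any $\beta$ and $k$. The classes of $\beta+k$, $\beta+k+E,\dots$ are distinct. By periodicity we may thus assume that the class of $\beta+k$ is not exceptional and that $k\ge k_0$. Then $\lambda(\beta+k,k+1)=0$ by (i), and \eqref{last} gives $\Delta(\beta,\beta+k)\ge0$.
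\end{proof}

Call $\p$ \emph{good} if Lemma \ref{local}(ii) applies to it for every parameter, and if all slopes and all factors in exceptional classes are units at $\p$. A class contains at most one factor for each parameter, so almost all primes are good. At a good prime, all factors in the class of $\omega$ have the same valuation $v_\p[\omega]\ge0$, because their ratios are slopes. Put $A^*(m):=\prod_{\gamma\in\Psi\setminus\Q}(\gamma)_m^{\epsilon(\gamma)}$.

\begin{lem}\label{irr}
For every good prime $\p$,
$$\max_{0\le m\le n}\big(-v_\p(A^*(m))\big)\le W_\p(n):=\sum_\beta\sum_{k=0}^{n-1}w(\beta,k)\,v_\p(\beta+k).$$
Equality holds if the irrational factors of index less than $n$ that are divisible by $\p$ lie in at most one class.
\end{lem}

\begin{proof}
Summing over the classes of factors, we have
$$-v_\p(A^*(m))=-\sum_\omega\mu(\omega,m)v_\p[\omega]\le\sum_\omega\lambda(\omega,n)v_\p[\omega]\qquad(m\le n).$$
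The exceptional classes have $v_\p[\omega]=0$, so the last sum is $W_\p(n)$ by Lemma \ref{classes}(i). If at most one class contributes, then equality holds for some $m\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $C$ so large that, for every $n\ge2$, every large prime
\begin{itemize}
\item is good;
\item divides no rational factor of index less than $n$;
\item divides the numerator of no nonzero number $e+l-ck$, where $0\le k,l<n$ and $\gamma=c\gamma'+e$ is a rational relation between irrational parameters.
\end{itemize}
This is possible since the numerators involved are $O(n)$.

We first treat the small primes. For good $\p$, Lemma \ref{local}(ii) gives
$$\max_{0\le m\le n}\big(-v_\p(A(m))\big)=\chi(\sigma_\p)^-\frac n{p-1}+O\Big(1+\frac{\log n}{\log p}\Big).$$
The finitely many other primes contribute $O(n)$ by Lemma \ref{local}(i). By \eqref{err} and \eqref{cheb}, the small primes contribute $\kappa_1n\log n+O(n)$ to $h(n)$, where $\kappa_1$ is the first term of \eqref{kappa}.

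We next treat the large primes, at which $A(m)$ and $A^*(m)$ have the same valuation for $m\le n$. Since $w(\beta,\cdot)$ has period $E$, Lemma \ref{nagell} gives
$$\frac1{[K:\Q]}\sum_{\p\text{ large}}W_\p(n)\log\Nm\p=(\kappa-\kappa_1)n\log n+O(n).$$
Suppose that the inequality in Lemma \ref{irr} is strict at a large prime $\p$. Then $\p$ divides two irrational factors $\gamma+l$ and $\gamma'+k$ in different classes, with $k,l<n$. If $\gamma=c\gamma'+e$ with $c,e\in\Q$, then $\p$ divides the nonzero number $(\gamma+l)-c(\gamma'+k)=e+l-ck$, against the choice of $C$. So $1,\gamma,\gamma'$ are linearly independent over $\Q$, and $\p$ is counted in $g_{\gamma,\gamma'}(n)$. The loss in Lemma \ref{irr} is at most $W_\p(n)$. This is $O(1)$ by \eqref{vbound}, because for each $\beta$ at most one $k<n$ has $v_\p(\beta+k)>0$.

Let $g(n)$ be the sum of $g_{\gamma,\gamma'}(n)$ over all pairs of parameters with $1,\gamma,\gamma'$ linearly independent. We have shown that
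\begin{equation}\label{sandwich}
\kappa n\log n-O\big(n+g(n)\big)\le h(n)\le\kappa n\log n+O(n).
\end{equation}

Put $\rho(n):=g(n)/(n\log n)$. As $g$ is nondecreasing, one has
$$\rho(n)\le\frac{2g(2^jN)}{2^jN\log N}\qquad(2^{j-1}N<n\le2^jN).$$
So Theorem \ref{gcd} provides a constant $C_1$, independent of $T$, such that
\begin{equation}\label{window}
\sum_{N<n\le2^TN}\frac{\rho(n)}n\le C_1\sqrt T\qquad(N\ge N_0(T)).
\end{equation}
Summing this over $N=2^{iT}$, we find
$$\limsup_{X\to\infty}\frac1{\log X}\sum_{2\le n\le X}\frac{\rho(n)}n\le\frac{C_1}{\sqrt T\log2}.$$
Since $T$ is arbitrary, the upper limit is $0$. Hence each set $\{n:\rho(n)>1/i\}$ has logarithmic density zero. By the usual diagonal argument, $\rho(n)\to0$ along a set of logarithmic density one. With \eqref{sandwich}, this proves (i).

All terms of \eqref{kappa} are nonnegative. By Lemma \ref{classes}(ii), $\kappa=0$ if and only if Statements I and II are true, and then $h(n)=O(n)$ by \eqref{sandwich}. Now let $\kappa>0$. By \eqref{window}, for large $N$ the interval $(N,2^TN]$ contains an integer $n'$ with $\rho(n')\le2C_1/\sqrt T$. Fix $T$ so large that \eqref{sandwich} gives $h(n')\ge\frac\kappa2n'\log n'$ for all large such $n'$. Given a large $n$, take $N=\lfloor n/2^T\rfloor$. Then $h(n)\ge h(n')\gg n\log n$. This proves (ii).
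\end{proof}

\section{N-integrality and proof of Theorem \ref{crit}}

By Lemma \ref{local}(i), $F$ is N-integral if and only if, for almost all $\p$, every $A(n)$ is integral at $\p$. This is part of \cite[Theorem 1.3]{HW}. For $\gamma\in\Z_p\subset K_\p$, let $T_\p(\gamma)$ be the integer in $[0,p)$ congruent to $-\gamma$ modulo $p$.

\begin{proof}[Proof of Theorem \ref{crit}]
(i). If $F$ is N-integral, then $h(n)=O(n)$, and Theorem \ref{main} gives Statements I and II. Now assume Statements I and III. By Lemmas \ref{classes}(ii) and \ref{irr}, $A^*(n)$ is integral at every good prime. The series with coefficients $A(n)/A^*(n)$ is N-integral, trivially if no lower parameter is rational and by Theorem \ref{christol} otherwise. So $F$ is N-integral.

(ii). By (i), it suffices to assume Statements I and II and prove N-integrality. Let $\p$ be good. Then $v_\p(A(n))=\sum_{l\ge1}\Lambda_l(n)$, where
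$$\Lambda_l(n):=\sum_{\gamma\in\Psi}\epsilon(\gamma)\,\#\{0\le k<n:v_\p(\gamma+k)\ge l\}.$$
We show that $\Lambda_l(n)\ge0$ for all $l$ and $n$, for almost all $\p$. By Lemma \ref{local}(ii) and Statement II,
$$\Lambda_l(n+p^l)=\Lambda_l(n)+\chi(\sigma_\p)\ge\Lambda_l(n).$$
So we may assume that $n\le p^l$.

The irrational parameters contribute to $\Lambda_l(n)$ the sum of $\mu(\omega,n)$ over the classes with $v_\p[\omega]\ge l$. These classes are not exceptional, so this contribution is nonnegative by Lemma \ref{classes}. We are therefore done unless $p^l$ divides $\beta_j+k$ for a rational $\beta_j$ and some $k<n$. In that case $\beta_j$ is a positive integer and $p^l-n<\beta_j$.

Let $\alpha$ be an upper parameter fixed by $\sigma_\p$, and let $k'\in[0,p^l)$ satisfy $\alpha+k'\equiv0\pmod{p^l}$. If $k'\ge n$, then $\alpha$ is congruent modulo $\p$ to $p^l-k'\in\{1,\dots,\beta_j-1\}$. By hypothesis $\alpha$ equals none of these integers, so this is impossible for almost all $\p$. Thus each upper parameter fixed by $\sigma_\p$ has one factor counted in $\Lambda_l(n)$. Each fixed lower parameter has at most one, and the other parameters have none. Hence $\Lambda_l(n)\ge\chi(\sigma_\p)\ge0$.

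(iii). By (i), it suffices to deduce Statement III from N-integrality. Let $a\in\{1,\dots,d\}$ be prime to $d$. By the hypothesis and Chebotarev's theorem, there are good primes $\p$ with $p$ arbitrarily large such that $ap\equiv1\pmod d$ and $\sigma_\p$ fixes no irrational upper parameter. At such a prime $v_\p(A^*(n))\le0$ for all $n$.

For a rational parameter $\gamma$, the number $p\langle a\gamma\rangle-\gamma$ is an integer congruent to $-\gamma$ modulo $p$. For large $p$ it lies in $[0,p)$, and so it equals $T_\p(\gamma)$. Hence, for large $p$, two rational parameters satisfy $T_\p(\gamma)\le T_\p(\gamma')$ exactly when $a\gamma\preccurlyeq a\gamma'$. Also, no rational factor of index less than $p$ is divisible by $p^2$. For rational $\beta_j$ and $n=T_\p(\beta_j)+1$ we obtain
$$0\le v_\p(A(n))\le\delta(a\beta_j,a).$$
The function $\delta(\cdot,a)$ decreases only at the points $a\beta_j$, so Statement III follows.

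For the last assertion, let $K$ denote the original field. As it is not Galois, it is not contained in $\Q(\zeta_d)$. So every automorphism of $\Q(\zeta_d)$ has an extension $\sigma\in\cG$ that is not the identity on $K$. The elements of $K$ fixed by $\sigma$ form a proper subfield of $K$, which must be $\Q$.
\end{proof}

The next result shows what a criterion with no hypothesis would have to decide.

\begin{prop}\label{hard}
Let $\theta$ be an irrational algebraic number. There are a Galois number field $L\ni\theta$ and a nonempty set $\Sigma$ of automorphisms of $L$ fixing $\theta$ with the following property. For each dyadic interval $J=(t/2^u,(t+1)/2^u)\subset(0,1)$ with $u\ge2$, one can construct a tuple $\bm\alpha$ in $L$ such that $F_{\bm\alpha,(1/2)}$ fails to be N-integral if and only if infinitely many primes $\p$ of $L$ satisfy $\sigma_\p\in\Sigma$ and $T_\p(\theta)/p\in J$.
\end{prop}

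\begin{proof}
Let $L_0$ be the Galois closure of $\Q(\theta)$, of degree $m>1$. Let $L_1$ be a cyclic field of degree $m$ linearly disjoint from $L_0$, and put $L:=L_0L_1$. Its Galois group has order $m^2$ and exponent $m$, so it is not cyclic. For each $\sigma$ moving $\theta$, choose a generator $\eta_\sigma$ of the fixed field of $\sigma$. It is irrational. Let $\Sigma$ consist of the automorphisms fixing no $\eta_\sigma$. They all fix $\theta$. If $\tau$ generates $\mathrm{Gal}(L/L_0)$, then $\tau$ has the maximal order $m$. So $\tau\in\langle\sigma\rangle$ forces $\langle\sigma\rangle=\langle\tau\rangle$ and $\sigma\theta=\theta$. Thus $\tau\in\Sigma$.

Take as upper parameters all the numbers $\eta_\sigma$ and $-\eta_\sigma$, together with $\varepsilon_i2^i\theta$ for $0\le i<u$. Here the sign $\varepsilon_i$ is chosen so that the fractional part of $\varepsilon_i2^ix$ exceeds $1/2$ for $x\in J$.

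Let $p$ be large. At least two upper parameters lie in $\Z_p$. If all those in $\Z_p$ have $T_\p>p/2$, then $v_\p(A((p+1)/2))=-1$. Otherwise one of them has $T_\p\le(p-1)/2=T_\p(1/2)$, and for each $n$ it supplies at least as many factors divisible by $p$ as $1/2$ does. The terms $l\ge2$ of \eqref{levels} for $(1/2)_n$ add up to an integer at most $\sum_{l\ge2}2n/p^l\le n/p$, and a second upper parameter supplies valuation at least $\lfloor n/p\rfloor$. So all $A(n)$ are then integral at $\p$.

Finally, the first alternative occurs exactly when no $\eta_\sigma$ lies in $\Z_p$ and the first $u$ binary digits of $T_\p(\theta)/p$ are those of $J$.
\end{proof}

\section{Mirror maps, proof of Theorem \ref{mirror} and examples}

We use two known results. The Dieudonn\'e--Dwork lemma \cite[Chapter IV]{Ko} says that if $S\in z\Q_p[[z]]$ and $\exp S\in\Z_p[[z]]$, then $S(z^p)-pS(z)\in p\Z_p[[z]]$. Galochkin's theorem \cite{Ga,Ri} implies that if $r=s$ and $h(n)=O(n)$, then the irrational parameters can be grouped in pairs $(\alpha_i,\beta_j)$ with $\alpha_i-\beta_j\in\Z_{\ge0}$.

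\begin{proof}[Proof of Theorem \ref{mirror}]
By Galochkin's theorem, it suffices to prove that $r=s$. Statement II for the identity gives $r\ge s$. Suppose that $r>s$, and write $S:=G/F=\sum_{n\ge1}t_nz^n$. Let $p$ be a large prime that splits completely in $K$, and embed $K$ in $\Q_p$. The Dieudonn\'e--Dwork lemma and the integrality of $F$ give
\begin{equation}\label{dwork}
S(z^p)\equiv pS(z),\qquad F(z)S(z^p)\equiv pG(z)\pmod{p\Z_p[[z]]}.
\end{equation}
For $n\le p^2$, Lemma \ref{local}(ii) and \eqref{vbound} give $v_p(A(n))\ge n/p-O(1)$ and $v_p(H(n))\ge-O(1)$. So there is an integer $C_0\ge1$, independent of $p$, such that $A(n)$ and $A(n)H(n)$ are divisible by $p$ for $C_0p\le n\le p^2$.

Fix $M\ge C_0$, and take $p\ge M$ so large that $t_1,\dots,t_M\in\Z_p$. The coefficient of $z^{mp}$ in the second congruence of \eqref{dwork} gives
$$\sum_{j=0}^{C_0-1}A(jp)\,t_{m-j}\equiv0\pmod p\qquad(C_0\le m\le M).$$
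Since $A(0)=1$, the matrix $(t_{m-j})_{C_0\le m\le M,\,0\le j<C_0}$ has rank less than $C_0$ modulo infinitely many primes, and hence over $K$. As $M$ is arbitrary, $(t_n)$ satisfies a nontrivial linear recurrence with constant coefficients. Thus $S$ is a rational function, and its coefficients are integral at almost all primes.

The first congruence of \eqref{dwork} now shows that each $t_n$ is divisible by infinitely many primes. So $S=0$, and $H(n)=0$ for all $n$. This contradicts $H(n+1)-H(n)\sim(r-s)/n$.
\end{proof}

We end with two illustrations of Theorems \ref{main} and \ref{crit}.

\begin{exa}
Let $\theta$ be an irrational algebraic number, and let $a_i$ and $m_i\ge2$ be integers for $1\le i\le r$. Take
$$A(n)=\frac1{(\theta)_n}\prod_{i=1}^r\Big(\frac{\theta+a_i}{m_i}\Big)_n .$$
Then $\chi\ge0$ and $\Delta(\theta,\theta+k)=\#\{i:k\equiv a_i\pmod{m_i}\}-1$. So $F$ is N-integral if and only if the residue classes $a_i\bmod m_i$ cover $\Z$. In general, $\kappa$ is $1-1/\deg\theta$ times the density of the uncovered integers. Both conclusions are unchanged if one adds any number of upper parameters outside $\Q^\times\theta+\Q$.
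\end{exa}

\begin{exa}
For an integer $M\ge1$, take
$$A(n)=\prod_{k=0}^{n-1}\frac{(k^3+4)^M}{k^3+2}.$$
An automorphism fixes a cube root of $2$ exactly when it fixes its square, so Statement II is true. No two distinct parameters satisfy a relation $\gamma=c\gamma'+e$ over $\Q$. Hence $w=1$ for each of the three lower parameters, and $\kappa=2$. However large $M$ is, the least common denominator of $A(0),\dots,A(n)$ is $n!^{2+o(1)}$ along a set of logarithmic density one.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{Ch} G. Christol, Fonctions hyperg\'eom\'etriques born\'ees, Groupe d'\'etude d'analyse ultram\'etrique 14 (1986/87), exp. 8.

\bibitem{Ci} J. Cilleruelo, The least common multiple of a quadratic sequence, Compos. Math. 147 (2011), 1129--1150.

\bibitem{DRR} E. Delaygue, T. Rivoal and J. Roques, On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps, Mem. Amer. Math. Soc. 246 (2017), no. 1163.

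\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, Equidistribution of roots of a quadratic congruence to prime moduli, Ann. of Math. 141 (1995), 423--441.

\bibitem{Fe} N. I. Fel'dman, Improved estimate for a linear form of the logarithms of algebraic numbers, Mat. Sb. 77 (1968), 423--436.

\bibitem{FHN} C. Franc, N. Heisz and H. Nardone, Density formulas for $p$-adically bounded primes for hypergeometric series with rational and quadratic irrational parameters, arXiv:2412.02523.

\bibitem{Ga} A. I. Galochkin, Criterion for membership of hypergeometric Siegel functions in a class of $E$-functions, Math. Notes 29 (1981), 3--8.

\bibitem{HW} S. Hong and C. Wang, Criterion for the integrality of hypergeometric series with parameters from quadratic fields, arXiv:1609.09319.

\bibitem{Ke} G. Kenison, J. Konieczny, F. Luca, A. Scoones, M. Shirmohammadi and J. Worrell, On the growth of hypergeometric sequences, arXiv:2507.22437.

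\bibitem{Ko} N. Koblitz, \emph{$p$-adic numbers, $p$-adic analysis, and zeta-functions}, 2nd ed., Springer, 1984.

\bibitem{KV} R. Koetter and A. Vardy, Algebraic soft-decision decoding of Reed--Solomon codes, IEEE Trans. Inform. Theory 49 (2003), 2809--2825.

\bibitem{MR} J. Maynard and Z. Rudnick, A lower bound on the least common multiple of polynomial sequences, Riv. Mat. Univ. Parma 12 (2021), 143--150.

\bibitem{Na} T. Nagell, G\'en\'eralisation d'un th\'eor\`eme de Tchebycheff, J. Math. Pures Appl. (8) 4 (1921), 343--356.

\bibitem{Ph} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, Bull. Soc. Math. France 114 (1986), 355--383.

\bibitem{Ri} T. Rivoal, On Galochkin's characterization of hypergeometric $G$-functions, Mosc. J. Comb. Number Theory 11 (2022), no. 1.

\bibitem{Sa} A. Sah, An improved bound on the least common multiple of polynomial sequences, J. Th\'eor. Nombres Bordeaux 32 (2020), 891--899.

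\bibitem{To} \'A. T\'oth, Roots of quadratic congruences, Internat. Math. Res. Notices 2000, 719--739.

\end{thebibliography}

\end{document}
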